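\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mytheo}{Theorem}[section]
\newtheorem{mylem}{Lemma}[section]
\newtheorem{mycor}{Corollary}[section]
\newtheorem{mypro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{myrem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Suprema of log-concave-tailed chaoses]{A Short Proof of the Moment Bound for Suprema of Log-Concave-Tailed Chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $p$-th moment bound of Dai, Su, Ulyanov and Wang for suprema of centered quadratic forms in independent variables with log-concave tails. The bound was stated for arbitrary matrices, and we show that it is false in that generality. We prove it as stated for symmetric matrices, and for arbitrary matrices after adding the transpose of one of its terms. The constant is absolute, and the original regularity hypothesis on the tails is not needed. The proof splits each variable into two summands by truncating an independent copy, and then uses only convexity. It simplifies a recent argument of Zhao and involves no chaining, concentration of measure or coupling theorem.
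\end{abstract}

\maketitle

\section{Introduction and Main Results}

Suppose that $\xi=(\xi_1,\dots,\xi_n)^\top$ has independent centered entries. A real $n\times n$ matrix $A=(a_{ij})$ defines a chaos of order two, $S_A(\xi)=\xi^\top A\xi$, and a nonempty family $\cA$ of such matrices defines a chaos process. We estimate the moments of
\[
\sup_{A\in\cA}\big|S_A(\xi)-\E S_A(\xi)\big|
\]
when the entries have \emph{log-concave tails}, meaning that each
\[
U_i(t)=-\log\PP\{|\xi_i|\ge t\}
\]
is a convex function from $[0,\infty)$ to $[0,\infty]$. Such estimates are uniform versions of the Hanson--Wright inequality \cite{HW}. They are used to prove the restricted isometry property of structured random matrices \cite{DSUW,KMR}.

\subsection{Suprema of Chaos Processes}
Fix $p\ge1$, let $\tilde\xi$ be an independent copy of $\xi$, and write $\E_\xi$ for integration in $\xi$ alone. Set
\begin{gather*}
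T_1(\xi)=\Big\|\E_{\xi}\sup_{A\in\cA}|\xi^\top A\tilde\xi|\Big\|_{L_p},\qquad
T_2(\xi)=\Big\|\E_{\tilde\xi}\sup_{A\in\cA}|\xi^\top A\tilde\xi|\Big\|_{L_p},\\
T_3(\xi)=\sup_{A\in\cA}\big\|\xi^\top A\tilde\xi\big\|_{L_p}.
\end{gather*}
Dai, Su, Ulyanov and Wang \cite[Theorem 1.1]{DSUW} assume log-concave tails together with
\begin{equation}\label{eq:regular}
U_i(2t)\le\beta_0U_i(t)\quad(t\ge1),\qquad U_i'(0)\ge1/\beta_0,
\end{equation}
and state that, for every family $\cA$,
\begin{equation}\label{eq:DSUW}
\Big\|\sup_{A\in\cA}|S_A(\xi)-\E S_A(\xi)|\Big\|_{L_p}\le C(\beta_0)\big(T_1(\xi)+T_3(\xi)\big).
\end{equation}
Their argument combines decoupling, chaining and the majorizing measure theorem for canonical processes.

For Gaussian entries and symmetric matrices, \eqref{eq:DSUW} is equivalent, by standard estimates, to Conjecture 2 of Adamczak, Lata{\l}a and Meller \cite{ALM}. Bednorz, Martynek and Meller \cite{BMM} proved that conjecture with a Gaussian chain rule, which also rests on majorizing measures. For log-concave tails, Meller \cite{Meller} gave a lower bound for chaoses in any Banach space and upper bounds in $L_q$.

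The simplest earlier approach that we know, and the closest to ours, is due to Zhao \cite{Zhao}. It covers decoupled chaoses of every order whose entries have regularly growing moments. To each input Zhao attaches a \emph{bridge}. This is a pair of joint laws for three random vectors, with a common marginal for two of them and different independence properties, whose mixture satisfies two regression identities. Bridges are built from an erasure construction and Strassen's theorem, and their products are analysed through conditional independence.

We give a direct proof of the following result.

\begin{mytheo}\label{thm:main}
Let $\xi$ have independent centered entries with log-concave tails. For every family $\cA$ of $n\times n$ matrices and every $p\ge1$,
\[
\Big\|\sup_{A\in\cA}|S_A(\xi)-\E S_A(\xi)|\Big\|_{L_p}\le C\big(T_1(\xi)+T_2(\xi)+T_3(\xi)\big),
\]
where $C$ is an absolute constant.
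\end{mytheo}

\begin{mycor}\label{cor:sym}
If the matrices in $\cA$ are symmetric, or more generally if $\cA$ is closed under transposition, then \eqref{eq:DSUW} holds with an absolute constant and without the hypothesis \eqref{eq:regular}.
\end{mycor}

For general families the term $T_2$ cannot be omitted, so the statement in \cite{DSUW} cannot be proved exactly as printed.

\begin{mypro}\label{prop:false}
Let the $\xi_i$ have density $e^{-|x|}/2$, so that \eqref{eq:regular} holds with $\beta_0=2$. No constant makes \eqref{eq:DSUW} true for all $n$, $p$ and $\cA$.
\end{mypro}

\textbf{Discussion of the results.}

(i) The gap in \cite{DSUW} is in the chaining step. The admissible partitions are optimized with $\tilde\xi$ held fixed, so the resulting net depends on $\tilde\xi$. The union bound that follows treats this net as deterministic. The corollaries in \cite{DSUW} use the theorem only for symmetric matrices, so Proposition \ref{prop:false} does not contradict them.

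(ii) Theorem \ref{thm:main} can also be deduced from \cite[Corollary 2.2 and Lemma 3.3]{Zhao} and a decoupling inequality, so the contribution here is the proof. We take its plan from Zhao: choose the maximizing matrix, condition on a randomly erased version of the input, and separate a part that is harmless given the matrix from a part that is harmless given the erased vector. Our vector $R$ below has the same law as the erased vector in \cite[Lemma 3.3]{Zhao}.

(iii) The new step is Lemma \ref{lem:split}. It replaces the mixture of two laws by a sum $X=D+G$, where $D$ is an independent copy of $X$ truncated at the level $|X|$. The summands need no prescribed law and no independence property, only conditional bounds that are immediate from the formula. Thus there is no bridge to construct and no use of Strassen's theorem. The analysis of products of bridges becomes the pointwise inequality \eqref{eq:three}.

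\subsection{Organization of the paper}
Section 2 records three elementary facts, with proofs. Section 3 proves the results above and relies on nothing else from the literature. Section 4 comments on chaoses of other orders.

\section{Preliminaries}

\subsection{Notations}
We write $x\circ y=(x_iy_i)_{i\le n}$. The letters $\varepsilon$ and $\sigma$ denote vectors of independent uniform signs, independent of each other and of the variables they multiply.

Suprema over $\cA$ may be taken over a countable dense subset. By monotone convergence it is therefore enough to prove Theorem \ref{thm:main} for finite $\cA$, and we assume from now on that $\cA$ is finite. Put
\[
N(x,y)=\max_{A\in\cA}|x^\top Ay|.
\]
This is a seminorm in each of its two arguments.

\subsection{Tails and Moments}
Since $U_i$ is convex and $U_i(0)=0$, the tails of $\xi_i$ decay at least exponentially, so all moments are finite. For the same reason $U_i(2t)\ge2U_i(t)$, that is,
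\[
\PP\{|\xi_i|\ge2t\}\le\PP\{|\xi_i|\ge t\}^2=\PP\big\{\min(|\xi_i|,|\tilde\xi_i|)\ge t\big\}.
\]
Hence, for every nondecreasing $g:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:min}
\E g(|\xi_i|)\le\E g\big(2\min(|\xi_i|,|\tilde\xi_i|)\big).
\end{equation}
This comparison, which also appears in \cite{Zhao}, is all that we use of log-concavity.

\subsection{Contraction and Symmetrization}
Let $\cF$ be the class of even convex functions $f:\mathbb R\to\mathbb R$ with $f(0)=0$. Each $f\in\cF$ is a nonnegative nondecreasing function of $|x|$, and $kf(x)\le f(kx)$ for $k\ge1$.

For random vectors $V,W$ in $\mathbb R^m$, we write $V\preceq W$ if each has independent symmetric entries and
\[
\E f(V_i)\le\E f(W_i)\qquad\text{for all } i\le m,\ f\in\cF.
\]
We say that $V\preceq W$ \emph{given} $Z$ if this relation holds, almost surely, between the conditional law of $V$ given $Z$ and the unconditional law of $W$. The next two lemmas are standard; compare \cite[Section 4.2 and Lemma 6.3]{LT}.

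\begin{mylem}\label{lem:contr}
If $V\preceq W$ and $\Phi:\mathbb R^m\to[0,\infty)$ is convex in each variable separately, then $\E\Phi(V)\le\E\Phi(W)$.
\end{mylem}

\begin{proof}
For $m=1$, use symmetry and $f(x)=\frac12(\Phi(x)+\Phi(-x))-\Phi(0)$. In general, take $V$ and $W$ independent and replace $V_i$ by $W_i$ one index at a time.
\end{proof}

\begin{mylem}\label{lem:symm}
For every seminorm $h$ and $r\ge1$, the numbers $\|h(\xi)\|_{L_r}$ and $\|h(\varepsilon\circ\xi)\|_{L_r}$ are within a factor $2$ of each other.
\end{mylem}

\begin{proof}
Let $s=\|h(\xi-\tilde\xi)\|_{L_r}=\|h(\varepsilon\circ(\xi-\tilde\xi))\|_{L_r}$. Both numbers are at most $s$ by Jensen's inequality, and at least $s/2$ by the triangle inequality.
\end{proof}

\section{Proofs of the Main Results}

\subsection{The Proof of Theorem \ref{thm:main}}
Let $X=\varepsilon\circ\xi$ and let $\tilde X$ be an independent copy of $X$. The entries of $X$ are independent and symmetric, and they satisfy \eqref{eq:min}.

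We first decouple. The random exchange used off the diagonal is classical \cite[Section 3.1]{dlPG}. Comparing a square with a product of independent copies is the idea of \cite[Proposition 3.1]{DSUW}.

\begin{mypro}\label{prop:dec}
We have $\big\|\max_{A\in\cA}|S_A(\xi)-\E S_A(\xi)|\big\|_{L_p}\le24\,\|N(X,\tilde X)\|_{L_p}$.
\end{mypro}

\begin{proof}
Write $S_A(\xi)-\E S_A(\xi)=\sum_{i\ne j}a_{ij}\xi_i\xi_j+\sum_ia_{ii}(\xi_i^2-\E\xi_i^2)$.

Exchange $\xi_i$ and $\tilde\xi_i$ with probability $1/2$, independently for each $i$. The resulting pair $(\zeta,\tilde\zeta)$ has the law of $(\xi,\tilde\xi)$. Moreover, $\E[\zeta_i\tilde\zeta_j\mid\xi]$ equals $\xi_i\xi_j/4$ if $i\ne j$, and $0$ if $i=j$. So the first sum is $4\E[\zeta^\top A\tilde\zeta\mid\xi]$. By Jensen's inequality and two applications of Lemma \ref{lem:symm},
\[
\Big\|\max_{A\in\cA}\Big|\sum_{i\ne j}a_{ij}\xi_i\xi_j\Big|\Big\|_{L_p}\le4\|N(\xi,\tilde\xi)\|_{L_p}\le16\|N(X,\tilde X)\|_{L_p}.
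\]

For the second sum, convexity and \eqref{eq:min} give, for $f\in\cF$,
\[
\E f(\xi_i^2-\tilde\xi_i^2)\le\E f(2\xi_i^2)\le\E f\big(8\min(|X_i|,|\tilde X_i|)^2\big)\le\E f(8X_i\tilde X_i).
\]
Thus $(\xi_i^2-\tilde\xi_i^2)_{i\le n}\preceq8X\circ\tilde X$. By Jensen's inequality and Lemma \ref{lem:contr},
\[
\Big\|\max_{A\in\cA}\Big|\sum_ia_{ii}(\xi_i^2-\E\xi_i^2)\Big|\Big\|_{L_p}
\le8\Big\|\max_{A\in\cA}\Big|\sum_ia_{ii}X_i\tilde X_i\Big|\Big\|_{L_p}.
\]
The right side is at most $8\|N(X,\tilde X)\|_{L_p}$, because $\sum_ia_{ii}X_i\tilde X_i=\E_\sigma(\sigma\circ X)^\top A(\sigma\circ\tilde X)$ and $(\sigma\circ X,\sigma\circ\tilde X)$ has the law of $(X,\tilde X)$.
\end{proof}

The key step is the following splitting of $X$.

\begin{mylem}\label{lem:split}
Let $X'$ be an independent copy of $X$, and define vectors $D,G,R$ by
\[
D_i=\operatorname{sgn}(X_i')\min(|X_i|,|X_i'|),\qquad G_i=X_i-D_i,\qquad R_i=X_i\mathbf 1_{\{G_i=0\}}.
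\]
Then
\begin{enumerate}
\item[(i)] $D\preceq X$ given $X$;
\item[(ii)] $G\preceq4X$ given $R$;
\item[(iii)] $\E[X\mid R]=R$ and $X\preceq8R$.
\end{enumerate}
\end{mylem}

\begin{myrem}
For random signs, $D=X'$, $G=X-X'$ and $R=(X+X')/2$.
\end{myrem}

\begin{proof}[Proof of Lemma \ref{lem:split}]
The pairs $(X_i,X_i')$ are independent, and they remain so after conditioning on $X$ or on $R$. We may therefore assume that $n=1$. Let $f\in\cF$.

(i) Given $X$, the variable $D$ is symmetric and $|D|\le|X'|$. Hence $\E[f(D)\mid X]\le\E f(X')=\E f(X)$.

(ii) On $\{R\ne0\}$ we have $G=0$, so only the conditioning on $\{R=0\}$ needs attention. Observe that
\begin{equation}\label{eq:event}
\{R\ne0\}=\{XX'>0,\ |X|\le|X'|\}.
\end{equation}
It follows that $\{R=0\}$ has probability at least $1/2$ and is invariant under $(X,X')\mapsto(-X,-X')$. Conditionally on this event, $X$ and $G$ are therefore symmetric. Since $|G|\le2|X|$,
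\[
\E[f(G)\mid R=0]\le2\E f(2X)\le\E f(4X).
\]

(iii) We have $X=R$ on $\{R\ne0\}$, and $X$ is conditionally symmetric on $\{R=0\}$. So $\E[X\mid R]=R$. The variable $R$ is symmetric, and by \eqref{eq:min},
\begin{align*}
\E f(X)\le\E f\big(2\min(|X|,|X'|)\big)&\le2\E\big[f(2X)\mathbf 1_{\{|X|\le|X'|\}}\big]\\
&=4\E f(2R)\le\E f(8R).
\end{align*}
The equality uses \eqref{eq:event}, the symmetry of $X'$, and $f(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that
\begin{equation}\label{eq:decoupled}
\|N(X,\tilde X)\|_{L_p}\le64\big(4T_1(X)+4T_2(X)+T_3(X)\big).
\end{equation}
Lemma \ref{lem:symm}, applied in each of the two arguments with $r=1$ or $r=p$, gives $T_k(X)\le4T_k(\xi)$ for $k=1,2,3$. So the theorem follows from \eqref{eq:decoupled} and Proposition \ref{prop:dec}.

Let $X,X',\tilde X,\tilde X'$ be independent and identically distributed. Form $D,G,R$ from $(X,X')$ and $\tilde D,\tilde G,\tilde R$ from $(\tilde X,\tilde X')$ as in Lemma \ref{lem:split}. By part (iii) and independence, $(X,\tilde X)\preceq(8R,8\tilde R)$ and $R^\top A\tilde R=\E[X^\top A\tilde X\mid R,\tilde R]$ for every $A$. Lemma \ref{lem:contr} and Jensen's inequality then give
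\begin{equation}\label{eq:cond}
\|N(X,\tilde X)\|_{L_p}\le64\|N(R,\tilde R)\|_{L_p}\le64\big\|\E[N(X,\tilde X)\mid R,\tilde R]\big\|_{L_p}.
\end{equation}

Enumerate $\cA$, and let $B=B(X,\tilde X)$ be the first matrix in $\cA$ with $|X^\top B\tilde X|=N(X,\tilde X)$. From the identity $X^\top B\tilde X=G^\top B\tilde D+X^\top B\tilde G+D^\top B\tilde D$ we get
\begin{equation}\label{eq:three}
N(X,\tilde X)\le N(G,\tilde D)+N(X,\tilde G)+|D^\top B\tilde D|.
\end{equation}
Insert this into the right side of \eqref{eq:cond} and use the triangle inequality. Conditional expectation is a contraction on $L_p$. In each of the three terms we may therefore condition on any $\sigma$-field containing that of $(R,\tilde R)$, or drop the conditional expectation altogether.

For the first two terms, put $h_1(y)=\E N(X,y)$ and $h_2(x)=\E N(x,\tilde X)$. Part (ii), independence and Lemma \ref{lem:contr} give
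\[
\E[N(G,\tilde D)\mid R,\tilde X,\tilde X']\le4h_1(\tilde D),\qquad
\E[N(X,\tilde G)\mid X,X',\tilde R]\le4h_2(X).
\]
By definition $\|h_2(X)\|_{L_p}=T_2(X)$. Since $h_1$ is a seminorm, part (i) and Lemma \ref{lem:contr} give $\|h_1(\tilde D)\|_{L_p}\le\|h_1(\tilde X)\|_{L_p}=T_1(X)$.

For the third term, condition on $(X,\tilde X)$. This fixes $B$, while part (i) shows that $(D,\tilde D)\preceq(X,\tilde X)$ given $(X,\tilde X)$. By Lemma \ref{lem:contr},
\[
\E\big[|D^\top B\tilde D|^p\mid X,\tilde X\big]\le\max_{A\in\cA}\E|X^\top A\tilde X|^p.
\]
Hence $\|D^\top B\tilde D\|_{L_p}\le T_3(X)$. Adding the three bounds proves \eqref{eq:decoupled}.
\end{proof}

\subsection{Proofs of the Corollary and the Counterexample}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
If $\cA$ is closed under transposition, then $\sup_{A\in\cA}|x^\top Ay|$ is symmetric in $x$ and $y$. So $T_2(\xi)=T_1(\xi)$, and Theorem \ref{thm:main} applies.
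\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:false}]
Let $e_1,\dots,e_n$ be the standard basis. Take $\cA=\{e_1e_j^\top:2\le j\le n\}$ and put $M_n=\max_{2\le j\le n}|\xi_j|$. The left side of \eqref{eq:DSUW} equals $\|\xi_1\|_{L_p}\|M_n\|_{L_p}$. Since $\E|\xi_1|=1$,
\[
T_1(\xi)=\|M_n\|_{L_p},\qquad T_3(\xi)=\|\xi_1\|_{L_p}^2.
\]
Divide \eqref{eq:DSUW} by $\|M_n\|_{L_p}$, which tends to infinity with $n$. In the limit we obtain $\|\xi_1\|_{L_p}\le C(2)$ for every $p\ge1$. This is impossible, because $\xi_1$ is unbounded.
\end{proof}

\section{Discussions}

(1) With one vector in place of two, the proof of \eqref{eq:decoupled} gives, for bounded $K\subset\mathbb R^n$,
\[
\Big\|\sup_{t\in K}|t^\top X|\Big\|_{L_p}\le32\,\E\sup_{t\in K}|t^\top X|+8\sup_{t\in K}\|t^\top X\|_{L_p}.
\]
This recovers Lata{\l}a's comparison of weak and strong moments \cite{Latala}. Applying that comparison twice does not directly give \eqref{eq:decoupled}, since it leaves the term
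\[
\E_X\sup_{A\in\cA}\big(\E_{\tilde X}|X^\top A\tilde X|^p\big)^{1/p}.
\]
In the Gaussian case, estimating this term is the main work of \cite{ALM,BMM}. It never arises above, because both vectors are split at once in \eqref{eq:three}.

(2) By Jensen's inequality, each $T_k(X)$ is at most $\|N(X,\tilde X)\|_{L_p}$. The decoupled bound \eqref{eq:decoupled} is therefore sharp, up to an absolute constant, for every family $\cA$.

(3) For a finite family of $d$-linear forms in independent copies $X^1,\dots,X^d$ of $X$, telescoping gives \eqref{eq:three} with $d+1$ terms. Writing $Z=\max_A|A(X^1,\dots,X^d)|$, the same steps yield
\[
\|Z\|_{L_p}\le8^d\Big(4\sum_{k=1}^d\|\E_{X^k}Z\|_{L_p}+\max_A\|A(X^1,\dots,X^d)\|_{L_p}\Big).
\]
For wider classes of distributions and for comparisons in convex order, see \cite{Zhao}.

\end{document}
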